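# Short proofs of the empty-word exponent and the bridge limit for the hamburger–cheeseburger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Sun proved two theorems about Sheffield's encoding of critical Fortuin–Kasteleyn planar maps. A word of length $2n$ reduces to the empty word with probability $n^{-1-2\mu+o(1)}$. The associated walk, conditioned to stay in the quadrant and end at a given interior point, converges to a conditioned Brownian motion. We give short proofs of both theorems. The only input about the model is Sheffield's invariance principle.

## 1. Introduction

### The model

Fix $p\in(0,1/2)$. Let $(X_k)_{k\in\mathbb Z}$ be independent letters, equal to $\mathsf h,\mathsf c,\mathsf H,\mathsf C,\mathsf F$ with probabilities $\frac14,\frac14,\frac{1-p}4,\frac{1-p}4,\frac p2$. A *stack* is a finite word in $\mathsf h$ and $\mathsf c$. The letters $\mathsf h$ and $\mathsf c$ put a hamburger or a cheeseburger on top of the stack. The *orders* $\mathsf H,\mathsf C,\mathsf F$ remove the topmost hamburger, the topmost cheeseburger and the topmost burger, respectively.

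Run a finite word from the empty stack, setting aside the orders that cannot be served. These orders, and the burgers left at the end, are *unmatched*. The reduced word $X(1,n)$ lists the unmatched orders and burgers of $X_1\cdots X_n$. If a word is run from another stack, its matched orders take the same burgers as before, and its unmatched orders draw on the initial stack.

Applying $X_1,X_2,\dots$ to a stack $S$ gives a Markov chain $(S_k)$, which we kill at the first time $I$ that an order cannot be served. Write $\mathbb P_S$ for its law, and $\mathbb P=\mathbb P_\emptyset$. Let $z(S)=(z_1(S),z_2(S))$ count the hamburgers and cheeseburgers of $S$. We use the $\ell^1$ norm on $\mathbb R^2$, so $|z(S)|$ is the length $|S|$. Put
$$
u_n=\mathbb P(I>n),\qquad \mathcal E_n^y=\{I>n,\ z(S_n)=y\}.
$$
Under $\mathbb P$, the event $\{X(1,2n)=\emptyset\}$ is $\mathcal E_{2n}^{(0,0)}$. On $\{I>n\}$, let $Z^n\in C([0,1],\mathbb R^2)$ interpolate the values $Z^n(k/n)=z(S_k)/\sqrt n$ linearly.

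Let $B$ be planar Brownian motion with covariance matrix $\frac12\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix}$, and let $Q=(0,\infty)^2$. For $x\in Q$, let $\mathbf M^x$ be the law of $B$ started at $0$, conditioned to stay in $Q$ during $(0,1]$ and to end at $x$. Let $f$ be the density of $B_1$ under the first conditioning alone. Section 2 recalls these objects. Finally, put
$$
\mu=\frac{\pi}{2\arccos\left(-\frac p{1-p}\right)}=\frac{\pi}{2\left(\pi-\arctan\frac{\sqrt{1-2p}}p\right)}\in(1/2,1).
$$

### Results

**Theorem 1.** $\mathbb P(X(1,2n)=\emptyset)=n^{-1-2\mu+o(1)}$.

**Theorem 2.** Fix $A>1$. The following hold as $n\to\infty$, uniformly over integer points $y\in[A^{-1}\sqrt n,A\sqrt n]^2$ with $y_1+y_2\equiv n\pmod 2$.

1. The Prokhorov distance between the law of $Z^n$ given $\mathcal E_n^y$ and $\mathbf M^{y/\sqrt n}$ tends to $0$.
2. $\mathbb P(\mathcal E_n^y\mid I>n)=\frac2n\left(f(y/\sqrt n)+o(1)\right)$.

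For the other parity, $\mathcal E_n^y$ is empty. By Sheffield's bijection, Theorem 1 says that rooted critical FK maps with $n$ edges and parameter $q=4p^2/(1-p)^2$ have total weight $(16+8\sqrt q)^n\,n^{-1-2\mu+o(1)}$.

### Previous work

Sheffield [S] introduced the model and proved its invariance principle. Gwynne, Mao and Sun [GMS] proved that $u_n$ is regularly varying and found the limit of $Z^n$ given $I>n$. Berestycki, Laslier and Ray [BLR] computed loop exponents by martingale methods.

Theorem 1 and Theorem 2(1) are the two main theorems of Gwynne and Sun [GS]. Their 56-page paper builds on [S], [GMS] and Doney's bivariate local limit theorem [D]. Their upper bound in Theorem 1 combines three successive families of local estimates with superpolynomial tail bounds on the number of unmatched $\mathsf F$'s. They obtain Theorem 2(2) up to multiplicative constants.

A different route to partition functions goes through the exact solution of the $O(n)$ loop model; see [BBG, BBD, BD]. As discussed in [GS, §1.4], it should give the finer asymptotics $c\,n^{-1-2\mu}$. We do not address that refinement.

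### What is new

The contribution is the proofs, which use no result of [GS] or [GMS].

- **Theorem 1 needs no local estimate** (Section 3). The invariance principle holds uniformly in the initial stack. With the weights $e^{\pm|S|/\sqrt m}$, it gives inequalities between consecutive scales that can be multiplied. Each inequality concerns a quantity of constant order, so no rate of convergence is needed.
- **Theorem 2 follows from one convolution formula and the pigeonhole principle** (Section 5). These replace the regularity and last-passage estimates of [GS], and they give the constant in Theorem 2(2). Section 4 gives short proofs of the facts we need about conditioning on $I>n$.

Several ideas are borrowed. Chaining over geometric scales for the lower bound is from [GS, §5.1]. Estimates uniform in the initial stack are used in [BLR]. The blocks of Section 5 and their local limit theorem are from [GS, §2]. Lemma 6 is a separation lemma in the sense of Lawler. Garbit [G2] deduced conditioned limit theorems for random walks from the regularity of survival probabilities.

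Throughout, $c$ and $C$ are positive constants that may change from line to line. A *test function* is a 1-Lipschitz function $\Phi:C([0,1],\mathbb R^2)\to[-1,1]$.

## 2. The invariance principle from an arbitrary stack

### Quoted results

Almost surely every order in the bi-infinite word takes a burger [S, Proposition 2.2]. Let $D_0=0$, and let $D_k-D_{k-1}\in\mathbb Z^2$ be the change in the two burger counts caused by $X_k$. These increments are stationary, and $Y=D^1+D^2$ is a simple random walk. Under $\mathbb P$ we have $D_k=z(S_k)$ for $0\le k<I$, so our $Z^n$ is the path considered in [GS].

**Sheffield's theorem** [S, Theorem 2.5]. *The interpolated path $t\mapsto D_{nt}/\sqrt n$ converges in law, locally uniformly, to $B$ started at $0$.*

The other inputs concern only Brownian motion. Let $\mathbf P_x$ be the law of $B$ started at $x$, and let $\tau=\inf\{t\ge0:B_t\notin Q\}$. Write $\mathbf P_x(\tau>1,B_1\in dy)=\rho(x,y)\,dy$. The kernel $\rho$ is symmetric, continuous, bounded and positive on $Q\times Q$. With $K=[1,2]^2$, we have
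$$
\mathbf P_x(\tau>1)\le C|x|^{2\mu},\qquad \rho(x,y)\le C|y|^{2\mu}, \tag{1}
$$
$$
\rho(x,y)\ge c\,\delta^{2\mu}\qquad(x\in\delta K,\ y\in K,\ 0<\delta\le1). \tag{2}
$$

Indeed, a linear map makes $B$ standard and sends $Q$ to a wedge of angle $\pi/(2\mu)$. In polar coordinates on this wedge, [BS, Lemma 1] gives
$$
\rho=C e^{-(r^2+r'^2)/2}\sum_{k\ge1}\mathcal I_{2\mu k}(rr')\sin(2\mu k\alpha)\sin(2\mu k\alpha'),
$$
where the Bessel functions satisfy $1\le \Gamma(\nu+1)(t/2)^{-\nu}\mathcal I_\nu(t)\le e^t$. For $r\le1$ it follows that $\rho\le C(rr')^{2\mu}e^{2r'-r'^2/2}$, which with symmetry gives (1). The term $k=1$ dominates as $r\to0$, which gives (2).

For Theorem 2 we also use the definition of the limit. As $x\to0$ in $Q$, the laws $\mathbf P_x(\,\cdot\mid\tau>1)$ converge weakly to a law $\mathbf M$, the *meander* ([Sh, Theorem 2], [G1, Theorem 1.1]). Its endpoint has a continuous positive density $f$ on $Q$. The laws $\mathbf M^x$ are the weakly continuous version of its conditional laws given the endpoint. They are obtained by reweighting the first half of the path and completing it with a Brownian bridge conditioned to stay in $Q$.

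### Uniformity in the stack

The first lemma is known, and [GMS] has much stronger bounds. We derive it from Sheffield's theorem.

**Lemma 3.** The number $F_n$ of unmatched $\mathsf F$'s in $X_1\cdots X_n$ satisfies $F_n/\sqrt n\to0$ in probability.

*Proof.* Let $T_0=0$, and let $T_1<T_2<\cdots$ be the positions of the unmatched $\mathsf F$'s in $X_1X_2\cdots$. Every burger made during $[1,T_i]$ has been eaten by time $T_i$. Hence the $T_i$ are renewal times, and $D_{T_i}\le D_k$ coordinatewise for $0\le k\le T_i$.

If $\mathbb P(T_1=\infty)>0$, then $\sup_nF_n<\infty$ almost surely. Otherwise the variables $\xi_i=Y_{T_{i-1}}-Y_{T_i}\ge1$ are i.i.d. Taking all minima over $[0,n]$, we have
$$
\xi_1+\dots+\xi_{F_n}\le-\min Y,\qquad 0\le \min Y-\min D^1-\min D^2\le\xi_{F_n+1}. \tag{3}
$$
The first inequality shows that $F_n/\sqrt n$ is tight.

Suppose $\mathbb E\xi_1<\infty$. Then $\max_{i\le k}\xi_i=o(k)$ almost surely, so $\xi_{F_n+1}/\sqrt n\to0$ in probability. By (3) and Sheffield's theorem, $\min(B^1+B^2)=\min B^1+\min B^2$ on $[0,1]$ almost surely. This is false for a nondegenerate Brownian motion. So $\mathbb E\xi_1=\infty$, and the lemma follows from the first inequality in (3) and the law of large numbers. ∎

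**Lemma 4.** As $N\to\infty$,
$$
\mathbb E_S[\Phi(Z^N);I>N]=\mathbf E_{z(S)/\sqrt N}[\Phi(B);\tau>1]+o(1),
$$
uniformly over all stacks $S$ and test functions $\Phi$. The same holds uniformly over the indicators that the endpoint lies in an axis-parallel rectangle.

*Proof.* Before time $I$, the increments of $z(S_k)$ and $D_k$ agree except at unmatched $\mathsf F$'s. So, whatever $S$ is,
$$
|z(S_k)-z(S)-D_k|\le2F_N\qquad(k\le N,\ k<I).
$$
By Sheffield's theorem and Lemma 3, there is a sequence $\eta_N\to0$, not depending on $S$, with the following property. The chain can be coupled with $B$ started at $z(S)/\sqrt N$ so that, with probability at least $1-\eta_N$, its rescaled path stays within $\eta_N$ of $B$ up to step $\min(N,I-1)$.

Work on this event. If $I\le N$, then a coordinate of $z(S_{I-1})$ vanishes, so $\min_{[0,1]}B^i\le\eta_N$ for some $i$. If $I>N$, then both minima are at least $-\eta_N$. Thus $\{I>N\}$ and $\{\tau>1\}$ agree unless one of the minima lies in $[-\eta_N,\eta_N]$. This has probability $O(\eta_N)$, uniformly in the starting point. So does the event that $B_1$ lies within $\eta_N$ of the boundary of a given rectangle. ∎

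## 3. Proof of Theorem 1

Let $P$ be the transition operator of the killed chain, so that $P^N\varphi(S)=\mathbb E_S[\varphi(S_N);I>N]$. Put
$$
W_m(S)=e^{|S|/\sqrt m},\qquad \chi_m(S)=\mathbf 1\{z(S)\in\sqrt m\,K\}.
$$
Before the chain is killed, $|S_k|=|S|+Y_k$. Since $\cosh t\le e^{t^2/2}$, it follows that
$$
P^NW_N^{\,a}\le e^{a^2/2}\,W_N^{\,a}\qquad(a\in\mathbb R). \tag{4}
$$

The next proposition says that going up one scale costs about $\lambda^{-\mu}$, and going down costs about $\lambda^{-1-\mu}$.

**Proposition 5.** For every $\varepsilon>0$ there are integers $\lambda\ge4$ and $m_0$ such that, for all $m\ge m_0$ and $N=\lambda m$,
$$
\begin{aligned}
&\text{(a)}\quad P^NW_N\le\lambda^{-\mu+\varepsilon}\,W_m, &\qquad&\text{(b)}\quad P^NW_m^{-1}\le\lambda^{-1-\mu+\varepsilon}\,W_N^{-1},\\
&\text{(c)}\quad P^N\chi_N\ge\lambda^{-\mu-\varepsilon}\,\chi_m, &&\text{(d)}\quad P^N\chi_m\ge\lambda^{-1-\mu-\varepsilon}\,\chi_N .
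\end{aligned}
$$

*Proof.* Fix $a\ge2$ with $(1+\mu)/a<\varepsilon$, and let $\lambda\ge a^2$. The constants $c,C$ below do not depend on $\lambda$, and $m$ is taken large depending on $\lambda$.

Lemma 4 and (2) give $P^N\chi_N\ge c\lambda^{-\mu}\chi_m$. Since $\rho$ is symmetric and $\lambda^{-1/2}K$ has area $\lambda^{-1}$, they also give $P^N\chi_m\ge c\lambda^{-1-\mu}\chi_N$. This proves (c) and (d) for large $\lambda$.

Lemma 4 and (1) give, uniformly in $S$,
$$
\mathbb P_S(I>N)\le C\lambda^{-\mu}\left(|S|/\sqrt m\right)^{2\mu}+o(1)\le C\lambda^{-\mu}\,W_m(S)^{1/2}, \tag{5}
$$
$$
P^NW_m^{-1}(S)\le C\int_Q e^{-\sqrt\lambda|y|}\,|y|^{2\mu}\,dy+o(1)\le C\lambda^{-1-\mu}. \tag{6}
$$
By Hölder's inequality, (4), (5) and the bound $W_N\le W_m^{1/2}$,
$$
P^NW_N\le(P^N1)^{1-1/a}\,(P^NW_N^{\,a})^{1/a}\le e^{a/2}\,(C\lambda^{-\mu})^{1-1/a}\,W_m .
$$
Since $\lambda\ge a^2$, we also have $W_m^{-1}\le W_N^{-a}$. So (4) and (6) give
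$$
P^NW_m^{-1}\le(P^NW_m^{-1})^{1-1/a}\,(P^NW_N^{-a})^{1/a}\le e^{a/2}\,(C\lambda^{-1-\mu})^{1-1/a}\,W_N^{-1}.
$$
By the choice of $a$, these imply (a) and (b) for large $\lambda$. ∎

*Proof of Theorem 1.* Fix $\varepsilon$, and take $\lambda$ and $m_0$ as above, with $m_0\ge16$ even. Constants may now depend on these choices. Put $m_k=\lambda^km_0$ and $t_k=m_1+\dots+m_k$. For large $n$, let $k$ be maximal with $2m_0+2t_k+m_k\le2n$, and write $m=m_k$ and $t=t_k$. Then $\lambda^k\asymp n$, and
$$
r:=2n-2m_0-2t\in[m,3\lambda m].
$$

*Upper bound.* The chain must survive its first $t$ steps and be empty after its last $t$ steps. We have $W_m\ge1$ and $W_{m_0}(\emptyset)=1$. So iterating (a) and (b) gives
$$
\mathbb P(X(1,2n)=\emptyset)\le P^tW_m(\emptyset)\cdot\sup_SP^tW_{m_0}^{-1}(S)\le\lambda^{(-\mu+\varepsilon)k}\,\lambda^{(-1-\mu+\varepsilon)k}\le Cn^{-1-2\mu+2\varepsilon}.
$$

*Lower bound.* Split time into five intervals, of lengths $m_0,t,r,t,m_0$.

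1. With $j=\lceil\sqrt{m_0}\,\rceil$, the word $(\mathsf{hc})^j(\mathsf{hF})^{m_0/2-j}$ shows that $P^{m_0}\chi_{m_0}(\emptyset)>0$.
2. Iterating (c) gives $P^t\chi_m\ge\lambda^{(-\mu-\varepsilon)k}\chi_{m_0}$.
3. Lemma 4 and the positivity of $\rho$ give $P^r\chi_m\ge c\chi_m$.
4. Iterating (d) gives $P^t\chi_{m_0}\ge\lambda^{(-1-\mu-\varepsilon)k}\chi_m$.
5. At the even time $2n-m_0$, the stack now has even length $\ell\le4\sqrt{m_0}\le m_0$. The word $\mathsf F^\ell(\mathsf{hF})^{(m_0-\ell)/2}$ empties it and has probability at least $c$.

Multiplying, we get $\mathbb P(X(1,2n)=\emptyset)\ge cn^{-1-2\mu-2\varepsilon}$. Since $\varepsilon$ was arbitrary, Theorem 1 follows. ∎

## 4. Conditioning on survival

The rest of the paper proves Theorem 2. Let $M_n=\max_{k\le n}|S_k|$.

**Lemma 6.** There is $\beta\in(0,1)$ such that, for $1\le m\le n$,
$$
\mathbb E[e^{M_n/\sqrt n};I>n]\le Cu_n,\qquad u_m\le C(n/m)^\beta u_n,\qquad \sum_{j=0}^nu_j\le Cnu_n .
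$$

*Proof.* Put $a_n=P^n\chi_n(\emptyset)$ and $b_n=\mathbb E[e^{M_n/\sqrt n};I>n]$. Then $0<a_n\le u_n\le b_n$ for large $n$. We show that $b_n/a_n$ stays bounded.

Let $m=\lfloor n/2\rfloor$ and $N=n-m$. By Lemma 4, for each $A\ge2$ there is $c_A>0$ such that, for large $n$,
$$
P^N\chi_n(S)\ge c_A\quad\text{whenever } z(S)/\sqrt m\in[1/A,A]^2. \tag{7}
$$
In particular $a_n\ge c_2a_m$.

On $\{I>m\}$, let $\Xi=\mathbb E[e^{M_n/\sqrt n};I>n\mid X_1,\dots,X_m]$. We have $M_n\le M_m+\max_{m\le k\le n}(Y_k-Y_m)$. The last maximum, divided by $\sqrt n$, has bounded exponential moments. So Cauchy–Schwarz gives
$$
\Xi\le Ce^{M_m/\sqrt{2m}}\;\mathbb P_{S_m}(I>N)^{1/2}.
$$
Fix $A$ large, let $n$ be large, and consider three cases.

- If $M_m>A\sqrt m$, then $\Xi\le Ce^{-(1-1/\sqrt2)A}\,e^{M_m/\sqrt m}\le\frac{c_2}2e^{M_m/\sqrt m}$.
- If a coordinate of $z(S_m)$ is below $\sqrt m/A$, then $\mathbb P_{S_m}(I>N)\le C/A+o(1)$ by Lemma 4. Again $\Xi\le\frac{c_2}2e^{M_m/\sqrt m}$.
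- Otherwise (7) applies, and $\Xi\le Ce^A\le C'P^N\chi_n(S_m)$ with $C'=Ce^A/c_A$.

Taking expectations gives $b_n\le\frac{c_2}2b_m+C'a_n$. Hence, for all large $n$,
$$
\frac{b_n}{a_n}\le\frac12\,\frac{b_{\lfloor n/2\rfloor}}{a_{\lfloor n/2\rfloor}}+C'.
$$
So $b_n\le Ca_n$ for large $n$, which proves the first claim.

Now apply Proposition 5 with $\beta=\mu+\varepsilon<1$. For any large $m$, iterating (c) gives
$$
u_{m+\lambda m+\dots+\lambda^km}\ge\lambda^{-\beta k}a_m\ge c\lambda^{-\beta k}u_m .
$$
Taking the least $k$ with $\lambda^km\ge n$ proves the second claim, since bounded $m$ only affect the constant. Summing over $m$ proves the third. ∎

**Proposition 7** (first proved in [GMS]). The law of $Z^n$ given $I>n$ converges weakly to $\mathbf M$.

*Proof.* It suffices to show that $\mathbb E[\Phi(Z^n)\mid I>n]\to0$ for every test function with $\mathbf M\Phi=0$. For $\gamma\in[0,1/2]$, define the test function
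$$
\Phi_\gamma(\omega)=\Phi\Big(t\mapsto\sqrt{1-\gamma}\;\omega\big(\tfrac{(t-\gamma)^+}{1-\gamma}\big)\Big).
$$
If $\gamma\to0$ and $\omega'\to\omega$, then $\Phi_\gamma(\omega')\to\Phi(\omega)$. So the definition of $\mathbf M$ gives
$$
\eta(\delta):=\sup\left\{\big|\mathbf E_x[\Phi_\gamma(B)\mid\tau>1]\big| : x\in Q,\ |x|\le2\delta^{1/4},\ \gamma\le\delta\right\}\longrightarrow0\quad\text{as }\delta\to0.
$$

Fix $\delta\in(0,1/2)$. Put $m=\lfloor\delta n\rfloor$, $N=n-m$ and $G=\{I>m,\ M_m\le\delta^{1/4}\sqrt n\}$. For large $n$, Lemma 6 and Markov's inequality give $u_m\le Cu_n/\delta$ and
$$
\mathbb P(G^c\mid I>n)\le C\delta^{-1}e^{-\delta^{-1/4}}.
$$
On $G\cap\{I>n\}$, the value $\Phi(Z^n)$ is within $2\delta^{1/4}$ of $\Phi_{m/n}$ applied to the rescaled path of the last $N$ steps. On $G$, Lemma 4 applied to $\Phi_{m/n}$ and to the constant $1$ gives
$$
\big|\mathbb E_{S_m}[\Phi_{m/n}(Z^N);I>N]\big|\le\eta(\delta)\,\mathbb P_{S_m}(I>N)+o(1).
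$$
The integral of the right side over $G$ is at most $\eta(\delta)u_n+o(u_m)$. Therefore
$$
\limsup_n\big|\mathbb E[\Phi(Z^n)\mid I>n]\big|\le\eta(\delta)+2\delta^{1/4}+C\delta^{-1}e^{-\delta^{-1/4}}.
$$
Let $\delta\to0$. ∎

## 5. Fixing the endpoint

### Blocks

Let $V_s$ be the shortest word $X_{-j+1}\cdots X_0$ with $s$ unmatched hamburgers, and let $J_s$ be its length. Hamburgers are eaten in last-in, first-out order, so $J_s$ is the first $j$ with $D^1_0-D^1_{-j}=s$. It is almost surely finite by Sheffield's theorem.

The first letter of $V_s$ is an unmatched hamburger, so $V_s$ has no unmatched $\mathsf H$ or $\mathsf F$. This has two consequences.

- The walk traced by $V_s$ does not depend on the letters before it. Write $(s,L(V_s))$ for its displacement and $R(V_s)$ for its diameter.
- $V_s$ takes no hamburger from the letters before it. Reading backwards, we see that $V_s$ is a concatenation of $s$ independent copies of $V_1$.

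By stationarity, Sheffield's theorem also applies to the reversed walk $D_0-D_{-j}$. So $R(V_s)/s$ is tight, and
$$
\big(J_s/s^2,\ L(V_s)/s\big)\Rightarrow(\sigma,B^2_\sigma), \tag{8}
$$
where $B_0=0$ and $\sigma$ is the first time $B^1$ hits $1$. The limit has a density, because $B^2$ is a multiple of $B^1$ plus an independent nondegenerate Brownian motion.

Let $\pi_s(j,l)=\mathbb P(J_s=j,\ L(V_s)=l)$. It vanishes unless $j+l\equiv s\pmod2$.

**Lemma 8.** There is a continuous function $g$ on $\mathbb R^2$, vanishing at infinity, such that
$$
s^3\pi_s(j,l)=g(j/s^2,l/s)+o(1)
$$
as $s\to\infty$, uniformly over $j+l\equiv s\pmod 2$. In particular $\pi_s\le Cs^{-3}$.

*Proof.* This is Gnedenko's Fourier argument. Let $\phi$ and $\psi$ be the characteristic functions of $(J_1,L(V_1))$ and $(\sigma,B^2_\sigma)$. By (8), $\phi(\theta_1/s^2,\theta_2/s)^s\to\psi(\theta)$ locally uniformly.

Put $\|\theta\|=|\theta_1|^{1/2}+|\theta_2|$. Since the limit law has a density, $|\psi|\le e^{-2c}$ on $\{1\le\|\theta\|\le2\}$ for some $c>0$. For small $\theta\ne0$, take $s=\lceil1/\|\theta\|\rceil$. Then $(s^2\theta_1,s\theta_2)$ lies in that set, so $|\phi(\theta)|^s\le e^{-c}$. Hence
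$$
|\phi(\theta)|\le e^{-c\|\theta\|/2}. \tag{9}
$$

The words $\mathsf h,\mathsf{hc},\mathsf{hC}$ show that $(J_1,L(V_1))$ takes the values $(1,0),(2,1),(2,-1)$. So $|\phi|<1$ on $\Delta\setminus\{0\}$, where $\Delta=\{|\theta_1|+|\theta_2|\le\pi\}$. After decreasing $c$, (9) holds on all of $\Delta$. For $j+l\equiv s \pmod 2$, Fourier inversion gives
$$
\pi_s(j,l)=\frac1{2\pi^2}\int_\Delta\phi(\theta)^s\,e^{-i(j\theta_1+l\theta_2)}\,d\theta .
$$
Substitute $(\theta_1/s^2,\theta_2/s)$ for $\theta$. By (9), dominated convergence gives the claim with $g(x)=\frac1{2\pi^2}\int_{\mathbb R^2}\psi(\theta)e^{-ix\cdot\theta}\,d\theta$. This is the Fourier transform of an integrable function, so it is continuous and vanishes at infinity. ∎

### Proof of Theorem 2

Call a word $w$ *admissible* if it has no unmatched orders, and then let $z(w)$ count its remaining burgers. Let $\operatorname{wt}(w)$ be the product of the probabilities of its letters. Let $\mathcal V_s$ be the set of possible values of $V_s$, so that $\mathbb P(V_s=v)=\operatorname{wt}(v)$ for $v\in\mathcal V_s$.

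Let $1\le s\le y_1$. Cutting just before the $s$-th last unmatched hamburger writes each word in $\mathcal E_k^y$ uniquely as $wv$, where
$$
w\text{ is admissible},\quad v\in\mathcal V_s,\quad |w|+|v|=k,\quad z(w)+(s,L(v))=y. \tag{10}
$$
Conversely, if (10) holds and $R(v)\le y_2$, then $wv\in\mathcal E_k^y$. Indeed, the only unmatched orders of $v$ are $\mathsf C$'s, and the cheeseburger count along $v$ stays at least $y_2-R(v)\ge0$.

Let $G_n(i)$ be the total weight of the admissible words $w$ with $|w|\le n$ and $z_1(w)=i$. By Lemma 6,
$$
\sum_iG_n(i)=\sum_{j=0}^nu_j\le Cnu_n. \tag{11}
$$

**Step 1: an upper bound.** Let $k\le n$. Sum over $v$ first in (10) and apply Lemma 8. This gives $\mathbb P(\mathcal E_k^y)\le Cs^{-3}G_n(y_1-s)$. Averaging over the integers $s\in[y_1/2,y_1]$ and using (11), we get
$$
\mathbb P(\mathcal E_k^y)\le Cnu_n\,y_1^{-4}\qquad(k\le n,\ y_1\ge1). \tag{12}
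$$

**Step 2: comparing nearby endpoints.** Fix a test function $\Phi$ and put
$$
\Gamma_n(y)=\frac n{2u_n}\,\mathbb E[\Phi(Z^n);\mathcal E_n^y].
$$
Fix $x\in Q$. Let $y$ and $y'$ be integer points depending on $n$, whose coordinate sums have the parity of $n$, and such that $y/\sqrt n\to x$ and $y'/\sqrt n\to x$. We claim that
$$
\Gamma_n(y)-\Gamma_n(y')\to0. \tag{13}
$$

Constants may now depend on $x$. Fix $\varepsilon\in(0,x_1/6)$ and let $n$ be large. By (11) there is an integer $s\in[\varepsilon\sqrt n,2\varepsilon\sqrt n]$ with
$$
G_n(y_1-s)\le C\sqrt n\,u_n/\varepsilon . \tag{14}
$$
Put $s'=s+y_1'-y_1$. Then $s'/s\to1$ and $y_1'-s'=y_1-s\ge x_1\sqrt n/2$.

For an admissible $w$ with $|w|\le n$, let $\Phi(w)$ be the value of $\Phi$ on the walk of $w$, rescaled like $Z^n$ and held constant after time $|w|/n$. Summing over the pairs (10) with $k=n$, define
$$
\Sigma(y,s)=\sum_{(w,v)}\operatorname{wt}(w)\operatorname{wt}(v)\,\Phi(w)
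=\sum_{w:\ z_1(w)=y_1-s}\operatorname{wt}(w)\,\Phi(w)\,\pi_s\big(n-|w|,\ y_2-z_2(w)\big).
$$
Each of these pairs satisfies
$$
\big|\Phi(wv)\mathbf 1\{wv\text{ admissible}\}-\Phi(w)\big|\le C\min\big(1,R(v)/\sqrt n\big).
$$
If $wv$ is admissible, this holds because $\Phi$ is a test function. If not, it holds because $R(v)>y_2\ge x_2\sqrt n/2$.

For fixed $v$, the words $w$ in (10) have total weight $\mathbb P\big(\mathcal E_{n-|v|}^{\,y-(s,L(v))}\big)$. By (12) this is at most $Cu_n/n$. Hence
$$
\Big|\Gamma_n(y)-\frac n{2u_n}\Sigma(y,s)\Big|\le C\,\mathbb E\min\big(1,R(V_s)/\sqrt n\big)\le C\kappa(\varepsilon), \tag{15}
$$
where $\kappa(\varepsilon)=\sup_r\mathbb E\min(1,3\varepsilon R(V_r)/r)$. By tightness, $\kappa(\varepsilon)\to0$ as $\varepsilon\to0$. The same bound holds for $(y',s')$.

The sums $\Sigma(y,s)$ and $\Sigma(y',s')$ run over the same words $w$. So
$$
|\Sigma(y,s)-\Sigma(y',s')|\le G_n(y_1-s)\,\sup_{j,l}\big|\pi_s(j,l)-\pi_{s'}(j,l+y_2'-y_2)\big|.
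$$
The two parity conditions agree, because $s'-s\equiv y_2'-y_2\pmod2$. Also $s'/s\to1$ and $(y_2'-y_2)/s\to0$. Since $g$ is continuous and vanishes at infinity, Lemma 8 shows that the supremum is $o(n^{-3/2})$. By (14), the right side is $o(u_n/n)$.

Together with (15), this gives $\limsup_n|\Gamma_n(y)-\Gamma_n(y')|\le C\kappa(\varepsilon)$. Letting $\varepsilon\to0$ proves (13).

**Step 3: identifying the limit.** Let $U_\eta\subset Q$ be the square of side $\eta$ centred at $x$. The set $\sqrt n\,U_\eta$ contains $(1+o(1))\eta^2n/2$ integer points of the right parity. By Proposition 7, the average of $\Gamma_n$ over these points is
$$
\frac{1+o(1)}{\eta^2}\,\mathbb E\big[\Phi(Z^n);Z^n(1)\in U_\eta\,\big|\,I>n\big]\ \longrightarrow\ \frac1{\eta^2}\int_{U_\eta}f(x')\,\mathbf M^{x'}\Phi\;dx'.
$$
The integrand is continuous. So if $\eta=\eta_n\to0$ slowly enough, the average tends to $f(x)\mathbf M^x\Phi$. Apply (13) with $y'$ a maximiser of $\Gamma_n$ among these points, and then with $y'$ a minimiser. We obtain
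$$
\Gamma_n(y)\to f(x)\,\mathbf M^x\Phi .
$$

Taking $\Phi=1$ gives $\frac n2\mathbb P(\mathcal E_n^y\mid I>n)\to f(x)>0$. Dividing, we get $\mathbb E[\Phi(Z^n)\mid\mathcal E_n^y]\to\mathbf M^x\Phi$ for every test function. So the conditional law of $Z^n$ converges weakly to $\mathbf M^x$.

The argument applies along any subsequence on which $y/\sqrt n$ converges in $Q$. The set $[A^{-1},A]^2$ is compact, and $f$ and $x\mapsto\mathbf M^x$ are continuous. Hence both assertions of Theorem 2 hold uniformly. ∎
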